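\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\title{Lifting separable algebras without obstruction theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{ex}[thm]{Example}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{rmk*}{Remark}

\newcommand{\C}{\mathbf C}
\newcommand{\D}{\mathbf D}
\newcommand{\E}{\mathbf E}
\newcommand{\M}{\mathbf M}
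\newcommand{\N}{\mathbf N}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sep}{\mathbf{Sep}}
\newcommand{\LMod}{\mathbf{LMod}}
\newcommand{\RMod}{\mathbf{RMod}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\ho}{\mathrm{ho}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\pend}{\unskip\nobreak\hfill$\triangleleft$}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ramzi's theorem that a separable algebra in the homotopy category of an additively symmetric monoidal $\infty$-category has a simply-connected space of lifts to an $\mathbb E_1$-algebra. We also prove the accompanying statements on modules, morphisms and commutative structures. The lift is obtained as the telescope of a single self-map of an endomorphism algebra, with no Postnikov tower and no deformation theory of $\infty$-categories.
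\end{abstract}

\tableofcontents

\setcounter{secnumdepth}{0}
\section{Introduction}
\subsection{Overview}
\subsubsection*{The lifting problem}
An algebra $A$ is separable when its multiplication $A\otimes A\to A$ splits as a map of bimodules. Auslander and Goldman \cite{AG} developed this notion over commutative rings. Balmer \cite{Bal} brought it to tensor-triangulated categories, where modules over a separable algebra turn out to be well behaved even though no coherence data are given. Ramzi \cite{Ram} explained this: if $\C$ is an additively symmetric monoidal $\infty$-category, every separable algebra in $\ho(\C)$ comes from an $\mathbb E_1$-algebra in $\C$, which is unique up to equivalence and has the expected modules and morphisms.

The hard part of his theorem is the existence of the lift. In \cite[Section 2.2]{Ram}, $\C$ is written as the limit of its homotopy $n$-categories and the algebra is lifted one stage at a time. Each step depends on a description of $\ho_{\leq n+1}(\C)$ as a full subcategory of a pullback of symmetric monoidal $\infty$-categories, which is drawn from the synthetic objects of Hopkins and Lurie \cite{HL}. The other standard methods for such problems are inductive as well. One is Robinson's obstruction theory for $\mathbb A_n$-structures \cite{Rob}, recently set up in monoidal stable $\infty$-categories by Willumsgaard \cite{Wil}. Another is the Goerss--Hopkins tower in the form given by Pstr\k{a}gowski and VanKoughnett \cite{PV}, which Li \cite{Li} applies to the related problem of \'etale rigidity. We know of no earlier proof of Ramzi's theorem that avoids such a tower.

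\subsubsection*{A direct construction}
Endomorphism objects carry coherent multiplications for free, and an ordinary ring is the endomorphism ring of itself as a right module. An algebra $A$ in $\ho(\C)$ does not come with an $\infty$-category of modules. We can still form the $\infty$-category of objects $M$ equipped with a map $M\otimes A\to M$, \emph{subject to no axioms}, and take the endomorphism algebra $Z$ of $A$ there. This is an $\mathbb E_1$-algebra which is only slightly too large: in $\ho(\C)$, it is a square-zero extension $r\colon Z\to A$.

Now suppose that $A$ is separable. The classical Wedderburn--Malcev argument, carried out in the ordinary category $\ho(\C)$, gives a multiplicative section $j$ of $r$. Splitting a homotopy idempotent on the $Z$-bimodule $A\otimes Z$ then promotes $jr$ to a map of $\mathbb E_1$-algebras $\varphi\colon Z\to Z$. The lift of $A$ is
\[
\tilde A=\colim\bigl(Z\xrightarrow{\ \varphi\ }Z\xrightarrow{\ \varphi\ }Z\xrightarrow{\ \varphi\ }\cdots\bigr).
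\]
The construction that produces $\varphi$ also lifts modules and morphisms, so the rest of the theorem follows in a few lines.

\subsection{Main results}
We prove Theorems A and B of \cite{Ram} in their full generality. In both, $\C$ is an additively symmetric monoidal $\infty$-category.

\begin{thmx}[{Theorems \ref{thm:modules}, \ref{thm:morphisms} and \ref{thm:lift}}]\label{thmx:A}
Let $A$ be a separable algebra in $\ho(\C)$. The space of lifts $\Alg(\C)^\simeq\times_{\Alg(\ho(\C))^\simeq}\{A\}$ is non-empty and simply-connected. For every lift $\tilde A$:
\begin{enumerate}
\item $\tilde A$ is separable in $\C$;
\item $\ho(\LMod_{\tilde A}(\C))\to\LMod_A(\ho(\C))$ is an equivalence;
\item $\pi_0\map_{\Alg(\C)}(\tilde A,R)\to\hom_{\Alg(\ho(\C))}(A,hR)$ is bijective for all $R\in\Alg(\C)$.
\end{enumerate}
\end{thmx}

\begin{thmx}[{Proposition \ref{prop:discrete}, Theorem \ref{thm:comm} and Corollary \ref{cor:calg}}]\label{thmx:B}
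Let $A$ be a commutative separable algebra in $\ho(\C)$. The space $\Alg_{\mathbb E_d}(\C)^\simeq\times_{\Alg(\ho(\C))^\simeq}\{A\}$ is contractible for every $1\leq d\leq\infty$. If $\tilde A$ denotes the resulting commutative lift, then:
\begin{enumerate}
\item $\map_{\Alg(\C)}(\tilde A,R)\to\hom_{\Alg(\ho(\C))}(A,hR)$ is an equivalence for all homotopy commutative $R\in\Alg(\C)$;
\item $\map_{\CAlg(\C)}(\tilde A,R)\to\map_{\Alg(\C)}(\tilde A,R)$ is an equivalence for all $R\in\CAlg(\C)$.
\end{enumerate}
\end{thmx}

\begin{rmk*}
No result of \cite{Ram} is used below, but several ideas come from there: comparing module categories through retracts of free modules, studying algebra maps as bimodules, and passing from $\mathbb E_1$ to $\mathbb E_d$ by discreteness and Dunn additivity. The retraction of a free module onto a given module is the basic tool of \cite{Bal}; see also \cite{DS} for the stable case of Theorem \ref{thmx:A}(2). Splitting idempotents by telescopes is standard \cite[Proposition 3.2]{BN}, \cite[Lemma 1.2.4.6]{HA}. Lemma \ref{lm:WM} is Hochschild's proof of the Wedderburn--Malcev theorem \cite{Hoc}, treated in monoidal categories in \cite{AMS}. The view of separable algebras as higher idempotents, which suggests looking for a telescope, appears in \cite{DR,GJF}. What we believe to be new is Proposition \ref{prop:key} and its use, together with Lemma \ref{lm:Z}, to construct the lift.
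\pend\end{rmk*}

\subsection{Outline}
Section \ref{sec:gen} recalls the standard facts that we need and proves two elementary lemmas, one on telescopes and one on square-zero extensions. Section \ref{sec:assoc} proves Theorem \ref{thmx:A}, and Section \ref{sec:comm} deduces Theorem \ref{thmx:B}.

\subsection{Conventions}
Our reference for higher algebra is \cite{HA}, and our terminology agrees with \cite{Ram}.
\begin{enumerate}
\item ``Additively symmetric monoidal'' means that $\C$ is additive and that $\otimes$ preserves finite sums in each variable. The unit is $\one$.
\item An \emph{algebra} is an $\mathbb E_1$-algebra in $\C$, and a \emph{homotopy algebra} is an algebra in $\ho(\C)$. We write $hX$ for the image of an algebra or module $X$ in the homotopy category. Multiplications are denoted by $\mu$.
\item We write $\map$ for mapping spaces and $\hom$ for sets of morphisms.
\item Morphisms in homotopy categories are written with variables, one for each tensor factor of the source. For example, $i(ab)-i(a)i(b)$ stands for $i\circ\mu-\mu\circ(i\otimes i)$. Such formulas never assert any coherence.
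\end{enumerate}

\setcounter{secnumdepth}{2}
\section{Generalities}\label{sec:gen}
This section collects the background for the proof.

\subsection{Modules and endomorphism objects}
Enlarging the universe if necessary, regard $\C$ as small, and let $\mathcal P_\Sigma(\C)$ be the $\infty$-category of presheaves on $\C$ that take finite sums to products. It is presentable and additive \cite[Corollary 2.9]{GGN}. It has a symmetric monoidal structure preserving colimits in each variable, for which the Yoneda embedding is symmetric monoidal \cite[Proposition 4.8.1.10]{HA}. Algebras and modules in $\C$ form full subcategories of those in $\mathcal P_\Sigma(\C)$, cut out by a condition on the underlying object. The same is true in the homotopy categories. It is therefore enough to prove both theorems for $\mathcal P_\Sigma(\C)$, and we adopt the following convention.

\begin{conv}\label{conv}
From now on $\C$ is additive and presentable, $\otimes$ preserves colimits in each variable, and we are given a set of compact objects $c$ such that the abelian groups $\pi_n\map(c,X)$, for $n\geq0$, jointly detect equivalences. We call these the \emph{homotopy groups} of $X$. They commute with sequential colimits.
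\pend\end{conv}

For an algebra $R$, put $\M_R=\RMod_R(\C)$, so that $\M_\one=\C$. This $\infty$-category is left-tensored over $\C$. We use two standard facts.

\begin{enumerate}
\item[(F1)] For an algebra $Z$, $\LMod_Z(\M_R)$ is the $\infty$-category of $(Z,R)$-bimodules \cite[Theorem 4.3.2.7]{HA}. The forgetful functors $\LMod_Z(\M_R)\to\M_R\to\C$ are conservative, preserve limits and colimits, and have the free module functors as left adjoints \cite[Sections 4.2.3 and 4.2.4]{HA}. In particular these $\infty$-categories are additive. The functor $\Alg(\C)\to\C$ preserves sequential colimits \cite[Proposition 3.2.3.1]{HA}.

\item[(F2)] Let $\N$ be left-tensored over $\C$ and let $N\in\N$. If the functor $X\mapsto\map_\N(X\otimes N,N)$ is represented by an object $\End(N)$, then $\End(N)$ is an algebra acting on $N$ by evaluation. For every algebra $Z$, restriction of scalars gives an equivalence $\map_{\Alg(\C)}(Z,\End(N))\simeq\LMod_Z(\N)\times_\N\{N\}$ \cite[Corollaries 4.7.1.40 and 4.7.1.41]{HA}.
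\end{enumerate}

Left multiplication exhibits $R$ as the endomorphism algebra of $R\in\M_R$. Hence (F2) gives
\begin{equation}\label{eq:maps}
\map_{\Alg(\C)}(Z,R)\simeq\LMod_Z(\M_R)\times_{\M_R}\{R\},\qquad f\mapsto{}_fR,
\end{equation}
where ${}_fR$ is $R$ with $Z$ acting on the left through $f$.

\subsection{Telescopes}
The next lemma is our only means of producing coherent structure from data in a homotopy category. Note that $p$ is required to be idempotent only on the underlying object.

\begin{lm}\label{lm:tel}
Let $U\colon\E\to\M$ be one of the forgetful functors $\Alg(\C)\to\C$ and $\LMod_Z(\M_R)\to\M_R$, and let $p\colon X\to X$ be a map in $\E$. Suppose there are maps $\alpha\colon UX\to Y$ and $\sigma\colon Y\to UX$ with
\[
\alpha\sigma\simeq\id_Y,\qquad \sigma\alpha\simeq Up.
\]
Then there are a map $\iota\colon X\to T$ in $\E$ and an equivalence $UT\simeq Y$ under which $U\iota\simeq\alpha$. If $\E=\LMod_Z(\M_R)$, then $\iota$ has a section in $\E$.
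\end{lm}

\begin{proof}
Let $T=\colim(X\xrightarrow{p}X\xrightarrow{p}\cdots)$, with structure maps $\iota=\iota_0,\iota_1,\dots$. The functor $U$ preserves this colimit, and we omit it from the notation. On homotopy groups $p$ is idempotent, so $\iota$ is surjective with kernel $\ker(p)$, while $\sigma$ is injective with image $\operatorname{im}(p)$. Thus $\iota\sigma\colon Y\to T$ is an equivalence in $\M$. It identifies $\iota$ with $\alpha$, because in $\M$ we have
\[
(\iota\sigma)\alpha\simeq\iota p\simeq\iota_1p^2\simeq\iota_1p\simeq\iota.
\]
In the module case, form in the same way the telescope $\iota'\colon X\to T'$ of $1-p$. The map $(\iota,\iota')\colon X\to T\oplus T'$ is bijective on homotopy groups, hence an equivalence in $\E$. So $\iota$ has a section.
\end{proof}

\subsection{Separability in the homotopy category}
Let $A$ be a separable homotopy algebra. Evaluating a bimodule section of $\mu$ on the unit gives a morphism $\one\to A\otimes A$ in $\ho(\C)$. We write it as $e'\otimes e''$. It satisfies
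\begin{equation}\label{eq:e}
e'e''=1,\qquad ae'\otimes e''=e'\otimes e''a.
\end{equation}

\begin{obs}\label{obs:sigma}
Let $M\in\LMod_A(\ho(\M_R))$ have action map $\alpha\colon A\otimes M\to M$. Define $\sigma\colon M\to A\otimes M$ by $\sigma(m)=e'\otimes e''m$. By \eqref{eq:e}, we have in $\ho(\M_R)$
\[
\alpha\sigma=\id_M,\qquad \sigma\alpha=(\mu\otimes M)\circ(A\otimes\sigma).
\]
In other words, $\sigma$ is an $A$-linear section of $\alpha$.
\pend\end{obs}

\begin{defn}
Let $r\colon Z\to A$ be a map of homotopy algebras. Call a morphism $x\colon X\to Z$ in $\ho(\C)$ \emph{small} if $rx=0$. We say that $r$ is a \emph{square-zero extension} if it has a section in $\ho(\C)$, not necessarily multiplicative, and the product $X\otimes Y\to Z$ of any two small morphisms $X\to Z$ and $Y\to Z$ is zero.
\pend\end{defn}

\begin{lm}[Wedderburn--Malcev]\label{lm:WM}
If $r\colon Z\to A$ is a square-zero extension and $A$ is separable, then $r$ has a section which is a map of homotopy algebras.
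\end{lm}

\begin{proof}
Choose any section $i$, and consider the small morphisms
\[
\gamma(a,b)=i(ab)-i(a)i(b),\qquad u(a)=\gamma(a,e')\,i(e'').
\]
Expanding $i(abd)-i(a)i(b)i(d)$ in two ways gives
\[
\gamma(ab,d)+\gamma(a,b)\,i(d)=\gamma(a,bd)+i(a)\,\gamma(b,d).
\]
Substitute $e'$ for $d$ and multiply on the right by $i(e'')$. Since $i(e')i(e'')-1$ is small, the left side becomes $u(ab)+\gamma(a,b)$. By \eqref{eq:e}, and since $\gamma$ is small, we have $\gamma(a,be')\,i(e'')=\gamma(a,e')\,i(e''b)=u(a)\,i(b)$. Therefore
\[
u(ab)+\gamma(a,b)=u(a)\,i(b)+i(a)\,u(b).
\]
As $u(a)u(b)=0$, this says that the section $j=i+u$ satisfies $j(ab)=j(a)j(b)$. Finally, $1-j(1)$ is idempotent and small, hence zero.
\end{proof}

\section{Lifting from the homotopy category}\label{sec:assoc}
In this section we prove Theorem \ref{thmx:A}. We first show how to lift modules and morphisms, in slightly greater generality than the theorem asks for. That extra generality then allows us to lift the algebra itself.

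\subsection{Multipliers, modules and morphisms}
\begin{defn}\label{defn:mult}
Let $A$ be a homotopy algebra and $Z$ an algebra. An \emph{action of $Z$ on $A$ by multipliers} consists of a left $Z$-module structure on the object $A\in\C$, together with a map $A\otimes A\to A$ in $\LMod_Z(\C)$ lifting $\mu$. Here $Z$ acts on $A\otimes A$ through the first factor.

Given such an action, we define $r\colon Z\to A$ by $r(z)=z\cdot1$.
\pend\end{defn}

Since $\mu$ is $Z$-linear, $z\cdot a=z\cdot(1a)=r(z)a$. It follows that $r(zw)=z\cdot r(w)=r(z)r(w)$. As also $r(1)=1$, the map $r$ is a map of homotopy algebras.

\begin{ex}\label{ex:taut}
Any algebra $\tilde A$ acts by multipliers on $h\tilde A$, with $r=\id$.
\pend\end{ex}

The following proposition is the central step.

\begin{prop}\label{prop:key}
Let $Z$ act by multipliers on a separable homotopy algebra $A$. Let $R$ be an algebra and let $M\in\LMod_A(\ho(\M_R))$. Then there is a retract $\tilde M$ of $A\otimes M$ in $\LMod_Z(\M_R)$ such that $h\tilde M$ is isomorphic to $M$, with $Z$ acting through $r$.
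\end{prop}

\begin{proof}
Take $\alpha$ and $\sigma$ as in Observation \ref{obs:sigma}, and choose representatives in $\M_R$. Consider the composite
\[
p\colon A\otimes M\xrightarrow{\ A\otimes\sigma\ }A\otimes A\otimes M\xrightarrow{\ \mu\otimes M\ }A\otimes M,
\]
where $Z$ acts throughout on the leftmost factor. Both arrows are maps in $\LMod_Z(\M_R)$. Indeed, the first is the tensor product of the $Z$-module $A$ with a map in $\M_R$, and the second is the tensor product of the $Z$-linear map $\mu$ with $M$.

By Observation \ref{obs:sigma}, the map underlying $p$ is $\sigma\alpha$, and $\alpha\sigma\simeq\id$. Lemma \ref{lm:tel} thus gives a map $A\otimes M\to\tilde M$ in $\LMod_Z(\M_R)$ which has a section and whose underlying map is $\alpha\colon A\otimes M\to M$. In particular $\alpha$ is $Z$-linear, and so
\[
z\cdot m=z\cdot\alpha(1\otimes m)=\alpha\bigl((z\cdot1)\otimes m\bigr)=r(z)m.\qedhere
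\]
\end{proof}

\begin{cor}\label{cor:key}
Let $Z$ act by multipliers on a separable homotopy algebra $A$, and let $R$ be an algebra. For every map of homotopy algebras $f\colon A\to hR$, the composite $fr$ lifts to a map of algebras $Z\to R$.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:key} to $R\in\M_R$, with the homotopy action $a\cdot y=f(a)y$. By \eqref{eq:maps}, the resulting bimodule is ${}_\varphi R$ for a map of algebras $\varphi\colon Z\to R$. In $\ho(\C)$ we have $\varphi(z)=z\cdot1=f(r(z))$.
\end{proof}

Applying these results to Example \ref{ex:taut} gives the three numbered statements of Theorem \ref{thmx:A}.

\begin{thm}\label{thm:modules}
Let $\tilde A$ be an algebra such that $A=h\tilde A$ is separable. For every algebra $R$, and in particular for $R=\one$, the functor
\[
h\colon\ho(\LMod_{\tilde A}(\M_R))\to\LMod_A(\ho(\M_R))
\]
is an equivalence. Moreover, $\tilde A$ is separable.
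\end{thm}

\begin{proof}
If $P=\tilde A\otimes X$ is free, then $\pi_0\map(P,N)\to\hom(hP,hN)$ is bijective for all $N$, since both sides are $\pi_0\map_{\M_R}(X,N)$. The same then holds when $P$ is a retract of a free module.

By Proposition \ref{prop:key}, every object of the target is isomorphic to $hP$ for such a retract $P$. So $h$ is essentially surjective. Given any module $N$, choose such a $P$ and an isomorphism $hP\cong hN$. This isomorphism lifts to a map $P\to N$, which is an equivalence by conservativity. Thus every module is a retract of a free one, and $h$ is fully faithful.

Now take $R=\tilde A$. The bimodule map $\mu\colon\tilde A\otimes\tilde A\to\tilde A$ acquires a section after applying $h$, by Observation \ref{obs:sigma}. As $h$ is an equivalence, $\mu$ has a section.
\end{proof}

\begin{thm}\label{thm:morphisms}
Let $\tilde A$ be an algebra such that $A=h\tilde A$ is separable. For every algebra $R$, the map $\pi_0\map_{\Alg(\C)}(\tilde A,R)\to\hom_{\Alg(\ho(\C))}(A,hR)$ is bijective.
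\end{thm}

\begin{proof}
It is surjective by Corollary \ref{cor:key}. By \eqref{eq:maps}, the space of paths between two algebra maps $f,g\colon\tilde A\to R$ is the fiber over $\id_R$ of
\begin{equation}\label{eq:paths}
\map_{\LMod_{\tilde A}(\M_R)}({}_fR,{}_gR)\to\map_{\M_R}(R,R).
\end{equation}
If $hf=hg$, then $\id_R$ is a morphism $h({}_fR)\to h({}_gR)$ in $\LMod_A(\ho(\M_R))$. It lifts by Theorem \ref{thm:modules}, so this fiber is non-empty.
\end{proof}

\subsection{Constructing the lift}
The remaining part of Theorem \ref{thmx:A} is the following.

\begin{thm}\label{thm:lift}
For a separable homotopy algebra $A$, the space $\Alg(\C)^\simeq\times_{\Alg(\ho(\C))^\simeq}\{A\}$ is non-empty and simply-connected.
\end{thm}

To use Corollary \ref{cor:key}, we need an algebra $Z$ to start from. It is supplied by the next lemma, in which separability plays no role.

\begin{lm}\label{lm:Z}
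For every homotopy algebra $A$, there is an algebra $Z$ acting on $A$ by multipliers such that $r\colon hZ\to A$ is a square-zero extension.
\end{lm}

We deduce the theorem first.

\begin{proof}[Proof of Theorem \ref{thm:lift}]
Take $Z$ as in Lemma \ref{lm:Z}. By Lemma \ref{lm:WM}, there is a map of homotopy algebras $j\colon A\to hZ$ with $rj=\id$. By Corollary \ref{cor:key} with $R=Z$, the composite $jr$ lifts to a map of algebras $\varphi\colon Z\to Z$.

Apply Lemma \ref{lm:tel} in $\Alg(\C)$ to $p=\varphi$, $\alpha=r$ and $\sigma=j$. We obtain a map of algebras $Z\to\tilde A$ whose underlying map is $r\colon Z\to A$. Thus $r$ is a map of homotopy algebras both for the given structure on $A$ and for the one coming from $\tilde A$. These structures have the same unit $r(1)$, and the same multiplication because $r\otimes r$ is a split epimorphism. So $\tilde A$ is a lift of $A$.

Let $\tilde A$ and $\tilde A'$ be any two lifts. An algebra map lifting $\id_A$ is automatically an equivalence. Hence the space of paths between the two lifts is the fiber of
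\[
\map_{\Alg(\C)}(\tilde A,\tilde A')\to\hom_{\Alg(\ho(\C))}(A,A)
\]
over $\id_A$. By Theorem \ref{thm:morphisms}, this fiber is non-empty and connected.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:Z}]
Let $\D$ be the $\infty$-category of objects $M\in\C$ equipped with a map $M\otimes A\to M$. That is, $\D$ is the pullback
\[
\begin{tikzcd}[column sep=8em]
\D \arrow[r] \arrow[d,"U"'] & \Fun(\Delta^1,\C) \arrow[d,"{(\mathrm{source},\,\mathrm{target})}"] \\
\C \arrow[r,"{M\mapsto(M\otimes A,\,M)}"] & \C\times\C.
\end{tikzcd}
\]
We form this pullback in $\infty$-categories left-tensored over $\C$. Its mapping spaces are the equalizers
\begin{equation}\label{eq:eq}
\map_\D(N,N')\simeq\operatorname{eq}\bigl(\map_\C(UN,UN')\rightrightarrows\map_\C(UN\otimes A,UN')\bigr),
\end{equation}
as one reads off from the square (see also \cite[Proposition II.1.5]{NS}). In words, a morphism in $\D$ is a map in $\C$ together with a homotopy making it commute with the structure maps.

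Choose a representative of $\mu$, and let $\underline A=(A,\mu)\in\D$. By \eqref{eq:eq}, the functor $X\mapsto\map_\D(X\otimes\underline A,\underline A)$ takes colimits to limits. Since $\C$ is presentable, this functor is representable, and (F2) gives an algebra
\[
Z=\End(\underline A)
\]
acting on $\underline A$. The square above is $\C$-linear. So $Z$ acts on $A=U\underline A$, and $\mu$ becomes a map of $Z$-modules, with $Z$ acting on $A\otimes A$ through the first factor. This is an action by multipliers.

By construction, morphisms $x\colon X\to Z$ correspond to morphisms $\hat x\colon X\otimes\underline A\to\underline A$ in $\D$. The underlying map $U\hat x$ is $t\otimes a\mapsto x(t)\cdot a=r(x(t))a$. The product of $x\colon X\to Z$ and $y\colon Y\to Z$ corresponds to $\hat x\circ(X\otimes\hat y)$.

\emph{The map $r$ has a section.} Any choice of associativity homotopy lifts $\mu\colon A\otimes A\to A$ to a morphism $A\otimes\underline A\to\underline A$ in $\D$. The corresponding map $i\colon A\to Z$ satisfies $r(i(a))=i(a)\cdot1=a$.

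\emph{Products of small morphisms vanish.} If $x$ and $y$ are small, then $\hat x$ and $X\otimes\hat y$ have nullhomotopic underlying maps. It is therefore enough to show that a composite
\[
N\xrightarrow{\ g\ }N'\xrightarrow{\ g'\ }N''
\]
in $\D$ is null whenever $Ug$ and $Ug'$ are null. By \eqref{eq:eq}, there is a fiber sequence
\[
\Omega\map_\C(UN\otimes A,UN')\to\map_\D(N,N')\to\map_\C(UN,UN'),
\]
natural in $N'\in\D$. As $Ug$ is null, $g$ comes from the left-hand term. On that term, $g'$ acts by composition with $Ug'$, which is null. Hence $g'g$ is null.
\end{proof}

This completes the proof of Theorem \ref{thmx:A}.

\begin{rmk}
The symmetry of $\otimes$ has not been used, and the embedding into $\mathcal P_\Sigma(\C)$ works equally well for monoidal $\infty$-categories \cite[Section 4.8.1]{HA}. So Theorem \ref{thmx:A} holds for any additive monoidal $\infty$-category whose tensor product preserves finite sums in each variable.
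\pend\end{rmk}

\section{The commutative case}\label{sec:comm}
We now deduce Theorem \ref{thmx:B}. This part was already elementary in \cite[Section 3]{Ram}, and we follow the strategy used there. The first step is to show that mapping spaces into homotopy commutative algebras are discrete.

\begin{prop}\label{prop:discrete}
Let $\tilde A$ and $R$ be algebras such that $A=h\tilde A$ is separable and $hR$ is commutative. Then $\map_{\Alg(\C)}(\tilde A,R)\to\hom_{\Alg(\ho(\C))}(A,hR)$ is an equivalence.
\end{prop}

\begin{proof}
By Theorem \ref{thm:morphisms}, we need only show that the loop space of the source at each point $f$ is contractible. For this it suffices that \eqref{eq:paths} be an equivalence when $g=f$. It is a map of grouplike $\mathbb E_\infty$-spaces, so we may check this on the groups $\pi_n$ based at $0$, for $n\geq0$.

By Theorem \ref{thm:modules}, the map on $\pi_n$ is the inclusion of the $A$-linear morphisms $\Sigma^n({}_fR)\to{}_fR$ among all morphisms $\Sigma^nR\to R$ in $\ho(\M_R)$. Put $S^n=\Sigma^n\one$. Then $\Sigma^n({}_fR)\simeq S^n\otimes{}_fR$, on which $A$ acts, using the symmetry, by $a\cdot(t\otimes y)=t\otimes f(a)y$. As a right $R$-module it is free on $S^n$. So every morphism $S^n\otimes R\to R$ in $\ho(\M_R)$ has the form $t\otimes y\mapsto x(t)y$ for some $x\colon S^n\to R$. Each of these is $A$-linear, since commutativity of $hR$ gives $x(t)f(a)y=f(a)x(t)y$.
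\end{proof}

Let $\Sep_h(\C)\subset\Alg(\ho(\C))$ be the full subcategory of commutative separable homotopy algebras, and let $\Sep(\C)\subset\Alg(\C)$ be its preimage. Both contain $\one$. Both are closed under tensor products, since the tensor product of two bimodule sections is a bimodule section.

\begin{thm}\label{thm:comm}
For $1\leq d\leq\infty$, the functors
\[
\Alg_{\mathbb E_d}(\C)\times_{\Alg(\C)}\Sep(\C)\longrightarrow\Sep(\C)\xrightarrow{\ h\ }\Sep_h(\C)
\]
are equivalences. In particular, $\Alg_{\mathbb E_d}(\C)^\simeq\times_{\Alg(\ho(\C))^\simeq}\{A\}$ is contractible for every $A\in\Sep_h(\C)$.
\end{thm}

\begin{proof}
The symmetric monoidal functor $h$ is essentially surjective by Theorem \ref{thm:lift}, and fully faithful by Proposition \ref{prop:discrete}. The tensor product of commutative algebras in $\ho(\C)$ is their coproduct. Hence $\Sep_h(\C)$, and with it $\Sep(\C)$, is cocartesian symmetric monoidal.

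By Dunn additivity, $\Alg_{\mathbb E_d}(\C)\simeq\Alg_{\mathbb E_{d-1}}(\Alg(\C))$ over $\Alg(\C)$, where $\infty-1=\infty$ \cite[Theorem 5.1.2.2 and Corollary 5.1.1.5]{HA}. The first functor is thus the forgetful functor $\Alg_{\mathbb E_{d-1}}(\Sep(\C))\to\Sep(\C)$. For any cocartesian symmetric monoidal $\infty$-category and any $0\leq k\leq\infty$, the forgetful functor from $\mathbb E_k$-algebras is an equivalence \cite[Proposition 2.4.3.9]{HA}. This proves the first claim, and the second follows by taking the fiber over $A$.
\end{proof}

\begin{cor}\label{cor:calg}
Let $\tilde A,R\in\CAlg(\C)$, with $h\tilde A$ separable. Then the forgetful map $\map_{\CAlg(\C)}(\tilde A,R)\to\map_{\Alg(\C)}(\tilde A,R)$ is an equivalence.
\end{cor}

\begin{proof}
The symmetric monoidal $\infty$-category $\C'=\Mod_R(\C)$ satisfies Convention \ref{conv}, with compact objects $R\otimes c$. The functor $R\otimes-\colon\C\to\C'$ is symmetric monoidal and left adjoint to the forgetful functor \cite[Sections 4.5.2 and 4.5.3]{HA}. It therefore induces compatible adjunctions on algebras and on commutative algebras \cite[Remark 7.3.2.13]{HA}. These identify the map in question with
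\[
\map_{\CAlg(\C')}(R\otimes\tilde A,R)\to\map_{\Alg(\C')}(R\otimes\tilde A,R).
\]
Both $R\otimes\tilde A$ and the unit $R$ lie in $\Sep(\C')$. So this map is an equivalence by Theorem \ref{thm:comm}, applied to $\C'$ with $d=\infty$.
\end{proof}

This completes the proof of Theorem \ref{thmx:B}.

\end{document}
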